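\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{{\bf Gauge symmetries and shy couplings of reflected Brownian motions in contractible domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Predictable gauge transformations of a Brownian motion on the rotation group are used to keep two reflected Brownian motions apart forever. In every dimension $d\ge3$ this gives a Markovian shy coupling in a bounded, piecewise smooth Euclidean domain whose closure is homeomorphic to a ball. This disproves a conjecture of Bramson, Burdzy and Kendall. It also answers a question of Benjamini, Burdzy and Chen: a domain can have a shy coupling without having a deterministic one. The domains are spherical bowls, and a bowl has a shy coupling exactly when it is deeper than a hemisphere. In the plane, a second counterexample to the rigidity question is given, and the rings around a strongly convex hole which have a shy coupling are classified.
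\end{abstract}

\section{Introduction}

Couplings of Markov processes are usually designed to make two copies meet. Benjamini, Burdzy and Chen \cite{BBC} began the study of the opposite behaviour. They call a coupling \emph{shy} if, with positive probability, the distance between the two copies stays bounded away from zero for all time. The couplings considered are co-adapted: neither copy may look into the future of the other. For reflected Brownian motion in a bounded Euclidean domain, the basic example is the pair $(X,-X)$ in an annulus centred at the origin. This coupling is \emph{rigid}, meaning that the second process is a deterministic function of the first.

Two problems have guided the subject.
\begin{itemize}
\item[(A)] Bramson, Burdzy and Kendall \cite{BBK1} conjectured that there is no shy coupling of reflected Brownian motions in a bounded contractible domain, in any dimension.
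\item[(B)] Benjamini, Burdzy and Chen \cite{BBC} asked whether a domain with a shy coupling must have a rigid one (see also \cite{Burdzy}).
\end{itemize}
By Brouwer's theorem, a positive answer to (B) would imply (A) for topological balls.\\

Earlier work follows two directions. The first looks for obstructions. Shy couplings were excluded for smooth strictly convex planar domains in \cite{BBC}. Kendall \cite{Kendall} excluded them for all bounded convex planar domains, and in higher dimensions for bounded convex domains whose boundary contains no segment. In \cite{BBK1} the problem was related to the Lion and Man game. This settled the case of CAT(0) domains, and so of simply connected planar domains, under uniform exterior sphere and interior cone conditions. The method was extended in \cite{BBK2} to domains whose loops can be contracted with a quantitative decrease of length, among them star-shaped domains. These arguments give no information once the Man can escape, as he can in a disc with an off-centre hole.

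The second direction looks for constructions. Shy couplings that do not come from a symmetry exist on suitable metric graphs \cite{BBC} and on Riemannian manifolds without boundary \cite{PP}. There, a particle can always retreat when the other one approaches. In a bounded domain, reflection at the boundary may push it back. To our knowledge, shy couplings in bounded Euclidean domains have so far been obtained only from symmetries without fixed points, and both (A) and (B) have remained open.\\

Our starting point is the notion of \emph{gauge symmetry} of Albeverio, De Vecchi, Morando and Ugolini \cite{ADMU}. They consider a noise $Z$ on a Lie group together with an action $\Xi_g$ such that $dZ'=\Xi_{G_t}(dZ)$ has the law of $Z$ for every locally bounded predictable process $G$. In their concluding example $Z$ is a matrix noise and $\Xi_g$ is orthogonal conjugation. They choose $G$ so as to simplify one equation. We use $G$ as a control acting on a pair of solutions.

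The mechanism is as follows. Drive two particles $\Theta,\Theta'$ on a sphere by the random rotations $dZ$ and $g\,dZ\,g^{-1}$. The distance from $g\Theta$ to $\Theta'$ is then conserved. Now remove a ball around the north pole and let both particles reflect at its boundary. Reflection increases the distance when $g\Theta$ and $\Theta'$ are on opposite sides of the hole. However, we may change $g$ at any stopping time, without moving the particles and without changing their laws. With a suitable finite family of rotary reflections we can always bring $g\Theta$ to the side of the hole where reflection acts in our favour. Thus $\Theta'$ stays close to one of the points $g\Theta$, and all these points are far from $\Theta$.\\

The paper has three main results. The first is Theorem \ref{thm_main}. For $d\ge3$, $0<a<b$ and $0<r<\pi/2$, the bowl
\begin{equation}\label{eq_bowl}
M_r=\{x\in\R^d:\ a\le|x|\le b,\ x_d\le|x|\cos r\}
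\end{equation}
is homeomorphic to a closed ball, has a Markovian shy coupling, and has no rigid one. Hence (A) is false and the answer to (B) is negative. The bowl satisfies the regularity assumptions of \cite{BBK1}, and by the planar theorem of that paper the dimension cannot be lowered.

The second is Theorem \ref{thm_sharp}: the condition $r<\pi/2$ is also necessary, both for the bowl and for the underlying spherical cap.

The third concerns the plane. We show that (B) fails for a rectangle with two holes, while it holds for a class of rings which includes all those bounded by two smooth curves of positive curvature (Theorem \ref{thm_ring}). In particular, a disc with an off-centre circular hole has no shy coupling. Our Euclidean counterexamples have right-angled edges or corners, and we do not know whether examples with $C^2$ boundary exist.\\

Section \ref{sec_couplings} contains the definitions and two general facts about couplings. The gauge construction is carried out on the sphere in Section \ref{sec_gauge}. In Section \ref{sec_bowl} we transfer it to Euclidean space and prove that it is sharp. Section \ref{sec_plane} deals with planar domains.

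\section{Couplings of reflected Brownian motions}\label{sec_couplings}

\subsection{Shy and rigid couplings}

By a \emph{state space} we mean a compact connected smooth manifold with corners $M$, embedded with full dimension in $\R^d$ or in the unit sphere $\Sph$. We write $\delta$ for its length metric and $m$ for its normalised volume. A Euclidean state space satisfies the uniform exterior sphere and interior cone conditions. Reflected Brownian motion in it is the pathwise unique solution of the Skorokhod equation
\begin{equation}\label{eq_skorokhod}
dX_t=dW_t+n_t\,dL_t,
\end{equation}
where $W$ is a Brownian motion, $L$ is continuous and increases only when $X\in\partial M$, and $n_t$ is an inward unit normal at $X_t$ \cite{Saisho}.

We use two known properties of the semigroup $P_t$ of reflected Brownian motion.
\begin{itemize}
\item[(H1)] It is a Feller semigroup. Its density $p_t(x,y)$ with respect to $m$ is symmetric, positive and continuous on $(0,\infty)\times M\times M$, and tends to $1$ uniformly as $t\to\infty$. This is classical for smooth boundaries; see \cite{BassHsu} for Lipschitz domains.
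\item[(H2)] As $t\to0$, $2t\log p_t(x,y)\to-\delta(x,y)^2$ uniformly on $M\times M$. This is Varadhan's formula for Lipschitz Riemannian manifolds \cite{Norris}, applied to the double of $M$.
\end{itemize}
By (H1), the process almost surely visits every nonempty open subset of $M$.

\begin{definition}
A \emph{coupling} in $M$ is a pair $(X,Y)$ of continuous processes, adapted to a common filtration $\F_t$, such that
$$\E[f(X_{t+s})\mid\F_t]=P_sf(X_t),\qquad \E[f(Y_{t+s})\mid\F_t]=P_sf(Y_t)$$
for all $s,t\ge0$ and $f\in C(M)$. It is \emph{shy} if $\Prob(\inf_{t\ge0}\delta(X_t,Y_t)>0)>0$. It is \emph{Markovian} if $(X,Y)$ is a time-homogeneous Markov process. It is \emph{rigid} if there is a Borel map $f:M\to M$ such that $Y_t=f(X_t)$ almost surely for each $t$.
\end{definition}

Thus all our couplings are co-adapted in the sense of \cite{Kendall,BBK1}.

\subsection{Viable sets}

\begin{definition}
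A nonempty compact set $S\subset M\times M$ is \emph{viable} if from each of its points there starts a coupling which almost surely never leaves $S$.
\end{definition}

\begin{proposition}\label{prop_viable}
Let $M$ be a state space.
\begin{enumerate}
\item If $M$ has a shy coupling, then there is a viable set which is disjoint from the diagonal and invariant under $(x,y)\mapsto(y,x)$.
\item If some coupling started at $z$ almost surely stays in a closed set $F\subset M\times M$, then so does some Markovian coupling started at $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal C(z)$ be the set of laws on $C([0,\infty),M\times M)$ of couplings started at $z$. A law with initial point $z$ belongs to $\mathcal C(z)$ exactly when $P_{s-t}f(X_t)$ and $P_{s-t}f(Y_t)$, $0\le t\le s$, are martingales in the canonical filtration for all $s$ and $f\in C(M)$. Countably many pairs $(s,f)$ suffice. Hence the sets $\mathcal C(z)$ are convex, and the family is stable under regular conditioning and under concatenation at stopping times. The martingale conditions pass to weak limits, and by the Feller property the two marginal laws range in a compact set. So $\{(z,\Prob):\Prob\in\mathcal C(z)\}$ is compact.

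For closed $F$, let $A_F$ be the closed set of paths that stay in $F$, and put
$$\mathcal C_F(z)=\{\Prob\in\mathcal C(z):\Prob(A_F)=1\},\qquad S_F=\{z:\mathcal C_F(z)\ne\emptyset\}.$$
The set $S_F$ is compact. Conditioning at rational times shows that each law in $\mathcal C_F(z)$ is carried by paths in $S_F$. Thus $S_F$ is viable if it is nonempty.

Given a shy coupling, choose $\varepsilon>0$ such that $\Prob(A_F)>0$ for $F=\{\delta\ge\varepsilon\}$. On $A_F$ we have $\Prob(A_F\mid\F_k)\to1$ almost surely. Conditioning at the times $k$ therefore produces $z_k$ and $\Prob_k\in\mathcal C(z_k)$ with $\Prob_k(A_F)\to1$. Every limit point gives mass one to $A_F$, so $S_F\neq\emptyset$. Since $F$ is symmetric, so is $S_F$. This proves the first assertion.

The sets $\mathcal C_F(z)$, $z\in S_F$, are nonempty, convex and compact, have a closed graph, and are stable under conditioning and concatenation. These are the properties required in Krylov's Markov selection argument \cite[Section 12.2]{SV}. It gives a strong Markov family $\Prob_z\in\mathcal C_F(z)$, $z\in S_F$, which proves the second assertion.
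\end{proof}

\subsection{Rigid couplings and isometries}

The next statement is presumably folklore. We prove it because the map in the definition of rigidity is only assumed measurable.

\begin{proposition}\label{prop_rigid}
Let $M\subset\R^d$ be a state space and let $(X,Y)$ be a rigid coupling in $M$. Then $Y=R(X)$ for a Euclidean isometry $R$ with $R(M)=M$. Consequently, $M$ has a rigid shy coupling if and only if some such isometry has no fixed point in $M$.
\end{proposition}

\begin{proof}
Put $Th=h\circ f$. As $t\to\infty$, the laws of $(X_t,X_{t+s})$ and $(Y_t,Y_{t+s})$ converge in total variation to the same stationary law. Hence $T$ is an isometry of $L^2(m)$ and $T^*P_sT=P_s$. It follows that
$$\|P_sTh-TP_sh\|^2=\scal{P_{2s}h}{h}-2\|P_sh\|^2+\|P_sh\|^2=0.$$
So $T$ maps each eigenspace of $P_1$ into itself, and hence onto itself, since these spaces have finite dimension. By (H1) the eigenfunctions span a dense subspace of $C(M)$. As $f$ preserves $m$, the operator $T$ preserves the essential supremum norm. Therefore $T$ induces an automorphism of the algebra $C(M)$, and $f$ agrees almost everywhere with a homeomorphism $R$ of $M$. By continuity, $Y_t=R(X_t)$ for all $t$.

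The homeomorphism $R$ preserves the interior of $M$. There $X$ and $R(X)$ both move as Brownian motions. So the components of $R$ are harmonic, and It\^o's formula gives $DR\,DR^T=I$. A smooth map of a connected open set with orthogonal differential is the restriction of a Euclidean isometry. The last assertion holds because $X$ visits every neighbourhood of every point of $M$.
\end{proof}

\section{Gauge symmetries and shy couplings on spherical caps}\label{sec_gauge}

\subsection{Reflected SDEs driven by rotations}

Let $d\ge3$, let $o=(0,\dots,0,1)$, and write $\angle(x,y)\in[0,\pi]$ for the angle between two nonzero vectors. For $0<r<\pi$ put
$$U_r=\{\theta\in\Sph:\angle(\theta,o)\ge r\}.$$
A point $y\in\partial U_r$ and the inward unit normal at $y$ have the form
\begin{equation}\label{eq_normal}
y=\sin r\,w+\cos r\,o,\qquad n(y)=\cos r\,w-\sin r\,o,
\end{equation}
where $w$ is a unit vector orthogonal to $o$.

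Let $Z$ be a Brownian motion in $\mathfrak{so}(d)$, that is, a skew-symmetric matrix whose entries above the diagonal are independent standard Brownian motions. Let $\beta$ be a further independent real Brownian motion, and let $\F_t$ be the usual filtration of $(\beta,Z)$. To treat the cap and the bowl together, we let $\rho$ be either the constant $1$ or the Bessel process reflected in $[a,b]$,
\begin{equation}\label{eq_radial}
d\rho_t=d\beta_t+\frac{d-1}{2\rho_t}\,dt+dl^a_t-dl^b_t.
\end{equation}
Consider the following equation in $U_r$, with normal reflection:
\begin{equation}\label{eq_sphere}
d\Theta_t=\rho_t^{-1}\,dZ_t\,\Theta_t-\frac{d-1}{2\rho_t^2}\,\Theta_t\,dt+n(\Theta_t)\,dL_t.
\end{equation}
Stereographic projection from $o$ is conformal and sends $U_r$ to a Euclidean ball. It turns \eqref{eq_radial}--\eqref{eq_sphere} into an SDE with Lipschitz coefficients and normal reflection in a convex set. Hence there is a pathwise unique strong solution \cite{Tanaka}. For $\rho\equiv1$ the generator is $\frac12\sum_{i<j}(x_i\partial_j-x_j\partial_i)^2=\frac12\Delta_{\Sph}$, so $\Theta$ is reflected Brownian motion in $U_r$.

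For a predictable process $G$ with values in $O(d)$, define
$$Z^G_t=\int_0^tG_s\,dZ_s\,G_s^{-1}.$$
Conjugation acts orthogonally on $\mathfrak{so}(d)$. By L\'evy's theorem, $(\beta,Z^G)$ is an $\F_t$-Brownian motion with the same law as $(\beta,Z)$. This is the gauge symmetry of \cite{ADMU} that we use. We denote by $(\Theta',L')$ the solution of \eqref{eq_sphere} driven by $Z^G$ and by the same $\rho$.

\begin{lemma}\label{lem_conserved}
On a stochastic interval on which $G$ is equal to a constant $g$,
\begin{equation}\label{eq_conserved}
d\scal{g\Theta_t}{\Theta'_t}=\scal{g\,n(\Theta_t)}{\Theta'_t}\,dL_t+\scal{g\Theta_t}{n(\Theta'_t)}\,dL'_t.
\end{equation}
\end{lemma}

\begin{proof}
On this interval the martingale parts of $g\Theta$ and $\Theta'$ are $\rho^{-1}dZ^G\,g\Theta$ and $\rho^{-1}dZ^G\,\Theta'$. Their contributions to the scalar product cancel, because $Z^G$ is skew-symmetric. Since $(dZ^G)^TdZ^G=(d-1)I\,dt$, the covariation term is $(d-1)\rho^{-2}\scal{g\Theta}{\Theta'}\,dt$, and it cancels the two drifts.
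\end{proof}

\begin{theorem}\label{thm_gauge}
Let $d\ge3$ and $0<r<\pi/2$. There exist $\varepsilon>0$, starting points $\Theta_0,\Theta'_0\in U_r$, and a predictable process $G$ with values in a finite subset of $O(d)$, such that almost surely
$$\angle(\Theta_t,\Theta'_t)\ge\varepsilon\qquad\text{for all }t\ge0.$$
\end{theorem}

The proof rests on three geometric lemmas.

\subsection{A finite family of gauges}

Fix $\ell\in(r,\pi/2)$ and define $\alpha\in(0,\pi/2)$ by
\begin{equation}\label{eq_alpha}
\cot\alpha=\sin r\,\cot\ell.
\end{equation}
Since $\sin r<1$, we have $\alpha>\ell$. We can therefore fix $\gamma$ with
$$r<\ell<\gamma<\alpha<\pi/2.$$
We write $x^h$ for the orthogonal projection of $x$ onto $o^\perp$.

\begin{lemma}\label{lem_family}
There is a finite set $\Gamma\subset O(d)$, closed under inversion, such that
\begin{enumerate}
\item $go=-o$ for all $g\in\Gamma$;
\item $\angle(gx,x)\ge\gamma$ for all $g\in\Gamma$ and $x\in\Sph$;
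\item for all unit vectors $v,w\in o^\perp$ there is $g\in\Gamma$ with $\angle(gv,w)<\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the compact set of maps $-Q$, where $Q$ rotates a two-dimensional subspace of $o^\perp$ through an angle of at most $\pi-\gamma$ and fixes its orthogonal complement. Such subspaces exist because $d\ge3$. The set $\mathcal K$ is closed under inversion and satisfies the first condition. It satisfies the second because $\scal{Qx}{x}\ge\cos(\pi-\gamma)$ for unit $x$.

Given $v,w$, rotate $-v$ towards $w$ in a plane of $o^\perp$ containing both. This gives $g\in\mathcal K$ with $\angle(gv,w)\le\gamma$. Since $\gamma<\alpha$, a sufficiently dense finite subset of $\mathcal K$, together with its inverses, has all the required properties.
\end{proof}

\begin{lemma}\label{lem_trig}
Let $y\in\partial U_r$ and $z\in\Sph$ satisfy $\ell\le\angle(z,y)\le\pi/2$ and $\scal{z}{n(y)}\le0$. Then $z^h\ne0$ and $\angle(z^h,y^h)\ge\alpha$.
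\end{lemma}

\begin{proof}
Put $s=\angle(z,y)$. The poles $o$ and $-o$ are at angles $r<\ell$ and $\pi-r>\pi/2$ from $y$, so $z^h\neq0$. Write
$$z=\cos s\,y+\sin s\,\big(-\cos\phi\,n(y)+\sin\phi\,e\big),$$
where $\phi\in[0,\pi/2]$ and $e$ is a unit vector orthogonal to $y$ and $n(y)$. By \eqref{eq_normal}, $e$ is orthogonal to $o$ and $w$, and $z^h=Aw+Be$ with
$$A=\cos s\sin r-\sin s\cos r\cos\phi,\qquad B=\sin s\sin\phi\ge0.$$
We have $\sin s\cos r\ge\cos s\sin r$ because $s>r$, and $1-\cos\phi\le\sin\phi$ on $[0,\pi/2]$. Hence
$$A\le\cos s\sin r\,(1-\cos\phi)\le\cos s\sin r\sin\phi=B\sin r\cot s\le B\cot\alpha.$$
As $(A,B)\ne(0,0)$ and $B\ge0$, this says that $\angle(z^h,w)\ge\alpha$.
\end{proof}

Define
$$\Phi(x,y)=\min_{g\in\Gamma}\angle(gx,y).$$
This function is continuous, and it is symmetric because $\Gamma=\Gamma^{-1}$. The next lemma says that a nearly optimal gauge makes both terms in \eqref{eq_conserved} nonnegative once the angle has reached $\ell$.

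\begin{lemma}\label{lem_push}
There is $\eta>0$ with the following property. Suppose that $x,y\in U_r$ and $g\in\Gamma$ satisfy
$$\ell\le\angle(gx,y)\le\gamma,\qquad\angle(gx,y)\le\Phi(x,y)+\eta.$$
If $y\in\partial U_r$, then $\scal{gx}{n(y)}>0$. If $x\in\partial U_r$, then $\scal{g\,n(x)}{y}>0$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the compact set of triples $(x,y,g)\in U_r\times\partial U_r\times\Gamma$ with $\ell\le\angle(gx,y)\le\gamma$ and $\scal{gx}{n(y)}\le0$. Take such a triple. Since $(gx)^h=gx^h$, Lemma \ref{lem_trig} gives $x^h\ne0$ and $\angle(gx^h,w)\ge\alpha$. By Lemma \ref{lem_family} there is $g'\in\Gamma$ with $\angle(g'x^h,w)<\alpha$. As $go=g'o$, we obtain
$$\scal{g'x}{y}-\scal{gx}{y}=\sin r\,\big(\scal{g'x^h}{w}-\scal{gx^h}{w}\big)>0.$$
Thus the continuous function $\angle(gx,y)-\Phi(x,y)$ is positive on $\mathcal B$. Any $\eta>0$ smaller than its infimum there gives the first conclusion. The second conclusion is the first one applied to $(y,x,g^{-1})$.
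\end{proof}

\subsection{Construction of the gauge process}

\begin{proof}[Proof of Theorem \ref{thm_gauge}]
Choose $g_0\in\Gamma$ and a unit vector $\Theta_0\in o^\perp$, and put $\Theta'_0=g_0\Theta_0$. Both points lie on the equator, hence in $U_r$. Let $\Theta$ solve \eqref{eq_sphere}, and set $T_0=0$.

Suppose that stopping times $T_0,\dots,T_k$ and $\F_{T_j}$-measurable gauges $g_j\in\Gamma$, $j\le k$, have been defined. Let $G^{(k)}$ be equal to $g_j$ on $(T_j,T_{j+1}]$ for $j<k$, and to $g_k$ on $(T_k,\infty)$. Let $\Theta^{(k)}$ be the solution driven by $Z^{G^{(k)}}$ and started at $\Theta_0'$. Put
$$T_{k+1}=\inf\big\{t>T_k:\ \angle(g_k\Theta_t,\Theta^{(k)}_t)\ge\Phi(\Theta_t,\Theta^{(k)}_t)+\eta\big\}.$$
If $T_{k+1}<\infty$, let $g_{k+1}$ be the first element of $\Gamma$, in a fixed ordering, which attains the minimum defining $\Phi$ at time $T_{k+1}$. Otherwise put $g_{k+1}=g_k$.

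Let $G=g_k$ on $(T_k,T_{k+1}]$, and $G=g_0$ at all remaining times. This process is predictable, so the corresponding solution $\Theta'$ is defined and continuous on $[0,\infty)$. By pathwise uniqueness, $\Theta'=\Theta^{(k)}$ up to time $T_{k+1}$.

We claim that $T_k\to\infty$. On each bounded interval $[T_k,T_{k+1}]$, one of the finitely many continuous functions
$$t\mapsto\angle(g\Theta_t,\Theta'_t)-\Phi(\Theta_t,\Theta'_t),\qquad g\in\Gamma,$$
passes from $0$ to $\eta$. By uniform continuity this can happen only finitely often in bounded time.

For $t\in[T_k,T_{k+1})$ put $D_t=\angle(g_k\Theta_t,\Theta'_t)$. We show by induction on $k$ that $D\le\ell$. We have $D_0=0$. Assume that $D_{T_k}\le\ell$ and that $D$ exceeds $\ell$ before $T_{k+1}$. By continuity there are $T_k\le s<t<T_{k+1}$ such that $D_s=\ell<D_t$ and $\ell\le D\le\gamma$ on $[s,t]$. On this interval $D\le\Phi(\Theta,\Theta')+\eta$. Lemmas \ref{lem_conserved} and \ref{lem_push} then show that $\cos D$ is nondecreasing on $[s,t]$, a contradiction. At time $T_{k+1}$ the process $D$ jumps down by $\eta$, which completes the induction.

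Finally, by the second property in Lemma \ref{lem_family}, for $t\in[T_k,T_{k+1})$,
$$\angle(\Theta_t,\Theta'_t)\ge\angle(\Theta_t,g_k\Theta_t)-D_t\ge\gamma-\ell.$$
The theorem holds with $\varepsilon=\gamma-\ell$.
\end{proof}

\begin{remark}
Driving spherical Brownian motion by random rotations is classical, and couplings at a fixed distance on the whole sphere are studied in \cite{PP}. The new step is the switching of the gauge, which controls the boundary terms. No element of $\Gamma$ preserves $U_r$, so the symmetry that we exploit belongs to the noise alone.
\end{remark}

\section{Shy couplings in contractible Euclidean domains}\label{sec_bowl}

\subsection{Existence of shy couplings}

The bowl \eqref{eq_bowl} is $M_r=\{\rho\theta:\rho\in[a,b],\ \theta\in U_r\}$. Its boundary consists of two spherical faces and one conical face, which meet at right angles. It is therefore a state space, and it is homeomorphic to $[a,b]\times U_r$, a closed $d$-dimensional ball. We pass from the cap to the bowl by the classical skew product, giving both particles the same radius and hence the same angular clock.

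\begin{theorem}\label{thm_main}
Let $d\ge3$, $0<a<b$ and $0<r<\pi/2$. There are $c>0$ and a Markovian coupling $(X,Y)$ of reflected Brownian motions in $M_r$ such that
$$\Prob\big(|X_t-Y_t|\ge c\ \text{ for all }t\ge0\big)=1.$$
On the other hand, $M_r$ has no rigid shy coupling.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm_gauge} with $\rho$ given by \eqref{eq_radial}, and put $X=\rho\Theta$ and $Y=\rho\Theta'$. In It\^o's formula for $X$ the drifts of \eqref{eq_radial} and \eqref{eq_sphere} cancel, and we get
$$dX_t=\big(\Theta_t\,d\beta_t+dZ_t\,\Theta_t\big)+\Theta_t\,dl^a_t-\Theta_t\,dl^b_t+\rho_t\,n(\Theta_t)\,dL_t.$$
The martingale in parentheses has covariance
$$\big(\Theta_t\Theta_t^T+(I-\Theta_t\Theta_t^T)\big)\,dt=I\,dt,$$
so it is an $\F_t$-Brownian motion in $\R^d$. Each of the other three terms acts on one face of $M_r$, along the inward normal of that face. Thus $X$ solves \eqref{eq_skorokhod}. The same computation with $(\beta,Z^G)$ applies to $Y$. By uniqueness for \eqref{eq_skorokhod}, both processes are reflected Brownian motions with respect to $\F_t$, so $(X,Y)$ is a coupling. Moreover
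$$|X_t-Y_t|=2\rho_t\sin\big(\tfrac12\angle(\Theta_t,\Theta'_t)\big)\ge2a\sin(\varepsilon/2)=:c.$$
Proposition \ref{prop_viable} gives a Markovian coupling with the same bound.

By Brouwer's theorem, every isometry of $M_r$ has a fixed point in $M_r$. Proposition \ref{prop_rigid} therefore excludes a rigid shy coupling.
\end{proof}

\begin{remark}
For $d=3$ and $r=\pi/6$, three gauges are enough. Take $\ell=\pi/4$, so that $\alpha=\arctan2$, and take $\gamma=\pi/3<\alpha$. Let $\Gamma$ consist of the rotations about the vertical axis through $\pi/3$, $\pi$ and $5\pi/3$, each followed by reflection in the equatorial plane. The conditions of Lemma \ref{lem_family} are immediate. Hence two reflected Brownian motions in
$$\{x\in\R^3:\ 1\le|x|\le2,\ 2x_3\le\sqrt3\,|x|\}$$
can be kept forever at distance at least $2\sin(\pi/24)>1/4$.
\end{remark}

\subsection{Viable sets and pursuit}

We now turn to obstructions. The reduction of shyness to a pursuit game is due to \cite{BBK1}, where it is obtained from Girsanov's theorem. We use a version for viable sets, which follows quickly from (H2).

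\begin{lemma}\label{lem_move}
Let $S$ be viable, $(x,y)\in S$ and $x'\in M$. There is $y'\in M$ such that $(x',y')\in S$ and $\delta(y,y')\le\delta(x,x')$.
\end{lemma}

\begin{proof}
Take a coupling which starts at $(x,y)$ and stays in $S$. Put $\lambda=\delta(x,x')$ and let $\varepsilon>0$. By (H2),
$$\liminf_{t\to0}2t\log\Prob\big(\delta(X_t,x')<\varepsilon\big)\ge-\lambda^2,\qquad
\limsup_{t\to0}2t\log\Prob\big(\delta(Y_t,y)\ge\lambda+\varepsilon\big)\le-(\lambda+\varepsilon)^2.$$
For small $t$ the first event has larger probability than the second. So $S$ contains a pair $(x'',y'')$ with $\delta(x'',x')<\varepsilon$ and $\delta(y'',y)<\lambda+\varepsilon$. Let $\varepsilon\to0$ and use the compactness of $S$.
\end{proof}

\begin{definition}
A \emph{contracting homotopy} of $M$ is a continuous map $(t,y)\mapsto\Pi_ty$ from $[0,1]\times M$ to $M$, uniformly Lipschitz in $t$, with $\Pi_1=\mathrm{id}$ and with the following property. Whenever $\Pi_ty\ne y$, there is $\lambda<1$ such that
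$$\delta(\Pi_sy',\Pi_sy'')\le\lambda\,\delta(y',y'')$$
for all $s$ near $t$ and all $y',y''$ near $y$.
\end{definition}

The next lemma is a form of the Lion's radial strategy in Rado's problem \cite{Littlewood}, and is close in spirit to the criterion of \cite{BBK2}.

\begin{lemma}\label{lem_pursuit}
If $\Pi$ is a contracting homotopy and $S$ is a viable set disjoint from the diagonal, then $S$ contains no pair of the form $(\Pi_ty,y)$. In particular, if $\Pi_0$ is a constant map, then $M$ has no shy coupling.
\end{lemma}

\begin{proof}
Suppose that $S$ contains such pairs. By compactness we may choose one, $(x_0,y_0)=(\Pi_{t_0}y_0,y_0)$, with $t_0$ maximal. Then $x_0\ne y_0$ and $t_0<1$. Let $\lambda<1$ be the contraction constant near $(t_0,y_0)$, let $C$ be the Lipschitz constant in $t$, and put $\kappa=(1-\lambda)/C$. Choose $h>0$ so small that $t_0+\kappa h\le1$ and the contraction estimate holds for $s\in[t_0,t_0+\kappa h]$ on the closed ball of radius $h$ about $y_0$.

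Fix $N$, and put $t_k=t_0+\kappa kh/N$ and $y_{-1}=y_0$. For $0\le k<N$, set $x_{k+1}=\Pi_{t_{k+1}}y_k$. By Lemma \ref{lem_move}, choose $y_{k+1}$ with $(x_{k+1},y_{k+1})\in S$ and $\delta(y_k,y_{k+1})\le\delta(x_k,x_{k+1})$. By induction, the points $y_k$ remain in the ball and
$$\delta(y_k,y_{k+1})\le\delta(\Pi_{t_k}y_{k-1},\Pi_{t_{k+1}}y_k)\le\lambda\frac hN+C\kappa\frac hN=\frac hN.$$
Thus $(\Pi_{t_0+\kappa h}\,y_{N-1},y_N)\in S$ with $\delta(y_{N-1},y_N)\le h/N$. Letting $N\to\infty$ along a subsequence, we find $y$ with $(\Pi_{t_0+\kappa h}\,y,y)\in S$. This contradicts the maximality of $t_0$.

If $\Pi_0$ is constant with value $x^*$, Lemma \ref{lem_move} shows that every viable set contains a pair $(x^*,y)=(\Pi_0y,y)$. The last assertion now follows from Proposition \ref{prop_viable}.
\end{proof}

\subsection{The exact threshold}

\begin{theorem}\label{thm_sharp}
Let $d\ge3$ and $0<r<\pi$. Each of the spaces $U_r$ and $M_r$ has a shy coupling if and only if $r<\pi/2$.
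\end{theorem}

\begin{proof}
For $r<\pi/2$, use Theorem \ref{thm_gauge} with $\rho\equiv1$ and Theorem \ref{thm_main}.

Let $r\ge\pi/2$. Then $U_r$ is the ball of radius $r'=\pi-r\le\pi/2$ about $-o$. For $s\in[0,r']$, let $q_s(\theta)$ be the point at distance $\min\{s,\angle(-o,\theta)\}$ from $-o$ on the arc joining $-o$ to $\theta$. The map $q_s$ is $1$-Lipschitz. Where $q_s(\theta)\ne\theta$, its differential has norm $\sin s/\sin\angle(-o,\theta)<1$. So $\Pi_t=q_{tr'}$ is a contracting homotopy of $U_r$ with $\Pi_0$ constant.

For $M_r$, concatenate the two homotopies
$$\rho\theta\mapsto a\,q_s(\theta)\quad(0\le s\le r'),\qquad\qquad\rho\theta\mapsto\min\{s,\rho\}\,\theta\quad(a\le s\le b).$$
The local Lipschitz constant of the first map is at most $a/\rho$ times that of $q_s$. This is less than $1$ near every point that the map moves. The second map moves only points with $\rho>s$, where its differential has norm $s/\rho<1$. These bounds are locally uniform in $s$, also at the junction of the two homotopies. In both cases Lemma \ref{lem_pursuit} applies.
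\end{proof}

\section{Symmetries and shy couplings of planar domains}\label{sec_plane}

\subsection{Rigidity for rings}

Let $\Omega\subset\R^2$ be a bounded domain enclosed by a smooth Jordan curve. Let $K$ be an open convex set with $\overline K\subset\Omega$, whose boundary is smooth and has positive curvature. Put $M=\overline\Omega\setminus K$, and let $N:M\to\partial K$ be the nearest point projection. We call $M$ a \emph{ring} if the segment $[N(y),y]$ lies in $M$ for every $y\in M$. This is automatic when $\Omega$ is convex.

In a ring the Man can escape by running around the hole, so pursuit alone cannot exclude shyness. We combine it with a martingale argument.

\begin{theorem}\label{thm_ring}
A ring has a shy coupling if and only if it is invariant under a nontrivial rotation. In that case it has a rigid shy coupling.
\end{theorem}

\begin{proof}
A nontrivial rotation $R$ preserving $M$ preserves $K$, so its centre is the centroid of $K$. This point is not in $M$, and so $(X,RX)$ is shy.

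Conversely, suppose that $M$ has a shy coupling, and let $S$ be the symmetric viable set given by Proposition \ref{prop_viable}.

\emph{Step 1: the particles cannot overtake each other.} Put $\Pi_ty=N(y)+t(y-N(y))$. Let $\tau=|y-N(y)|$, and let $\varrho$ be the radius of curvature of $\partial K$ at $N(y)$. The singular values of $D\Pi_t(y)$ are $t$ and $(\varrho+t\tau)/(\varrho+\tau)$. Both are less than $1$ when $\Pi_ty\ne y$, so $\Pi$ is a contracting homotopy. If $N(x)=N(y)$, then $x=\Pi_ty$ or $y=\Pi_tx$ for some $t$. By Lemma \ref{lem_pursuit} and the symmetry of $S$,
\begin{equation}\label{eq_nopass}
N(x)\ne N(y)\qquad\text{for all }(x,y)\in S.
\end{equation}

\emph{Step 2: a conserved angle.} The interior of $M$ is conformally equivalent to a round annulus. It therefore has a holomorphic universal covering $\varphi$, defined on a strip $\Sigma=\{0<\im w<H\}$, whose deck transformations are the translations by $2\pi\mathbb Z$. As $\partial M$ is smooth, $\varphi$ extends smoothly to $\overline\Sigma$ with $\varphi'\ne0$.

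The map $N$ is a homotopy equivalence. Identifying $\partial K$ suitably with $\R/2\pi\mathbb Z$, we can lift $N\circ\varphi$ to a continuous function $\nu:\overline\Sigma\to\R$ with $\nu(w+2\pi)=\nu(w)+2\pi$. By \eqref{eq_nopass}, every $(x,y)\in S$ has lifts $(w,w')$ with $0<\nu(w')-\nu(w)<2\pi$, and they are unique up to a common deck transformation. Hence
$$\psi(x,y)=\re(w'-w)$$
is a well-defined continuous function on $S$. Let $c$ be its minimum.

Take a coupling $(X,Y)$ which starts at a minimum point and stays in $S$. Let $(\xi,\zeta)$ be its continuous lift, started from lifts as above. By \eqref{eq_nopass}, $\psi(X_t,Y_t)=\re(\zeta_t-\xi_t)$ for all $t$. Each local branch of $\re\varphi^{-1}$ is harmonic and satisfies the Neumann condition. Therefore $\re\xi$ and $\re\zeta$ are martingales in the common filtration, with brackets $\int|\varphi'(\xi)|^{-2}dt$ and $\int|\varphi'(\zeta)|^{-2}dt$. Their difference starts at $c$ and is never smaller than $c$, so it is constant. Writing $u=\log|\varphi'|$ and comparing brackets, we obtain
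\begin{equation}\label{eq_two}
\re\zeta_t=\re\xi_t+c,\qquad u(\zeta_t)=u(\xi_t)\qquad\text{for all }t\ge0.
\end{equation}

\emph{Step 3: a local isometry.} The function $u$ is harmonic and $2\pi$-periodic. It is not constant, since otherwise $\varphi$ would be affine and periodic. Its derivative $\partial_2u$ in the imaginary direction is not identically zero, because a periodic harmonic function of $\re w$ alone is constant. So the zero set of $\partial_2u$ has measure zero. Almost surely, $\xi_1$ and $\zeta_1$ lie in $\Sigma$ and $\partial_2u(\zeta_1)\ne0$.

Near a point with $\partial_2u(w')\ne0$, the implicit function theorem represents the set
$$\{(w,w')\in\Sigma^2:\ \re w'=\re w+c,\ u(w')=u(w)\}$$
as a graph $w'=F(w)$. Here $F$ is real analytic on a disc $O$, which we take so small that $\varphi|_O$ is injective. Countably many such neighbourhoods suffice, so one of them contains $(\xi_1,\zeta_1)$ with positive probability. On this event, \eqref{eq_two} gives $Y_t=f(X_t)$ on a time interval starting at $1$, where $f=\varphi\circ F\circ(\varphi|_O)^{-1}$.

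Comparing quadratic variations yields $Df\,Df^T=I$ at $X_1$ on this event. As $X_1$ has a density, the identity holds on a set of positive measure, and by analyticity on all of $\varphi(O)$. Hence $f$ is the restriction of a Euclidean isometry $R$. We have $R\ne\mathrm{id}$, because $Y_1\ne X_1$.

\emph{Step 4: a global symmetry.} The map $F$ is conformal or anticonformal, and $\re F(w)=\re w+c$. Thus $F(w)=w+\kappa$ or $F(w)=\overline w+\kappa$, with $\re\kappa=c$. By analytic continuation,
\begin{equation}\label{eq_equivariant}
\varphi\circ F=R\circ\varphi\qquad\text{on the nonempty strip }\Sigma\cap F^{-1}(\Sigma).
\end{equation}
Suppose that $F(w)=\overline w+\kappa$. Then $F$ translates the line $\{\im w=\frac12\im\kappa\}$ along itself, and this line lies in $\Sigma$. Its image under $\varphi$ is a Jordan curve, which $R$ maps onto itself preserving the direction of travel. This is impossible, since in this case $R$ reverses orientation and so changes the sign of the enclosed area.

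Hence $F(w)=w+\kappa$, and \eqref{eq_equivariant} gives $u(w+\kappa)=u(w)$ whenever both points are in $\Sigma$. If $\im\kappa\ne0$, this relation extends $u$ to a harmonic function on $\mathbb C$ with the two independent periods $2\pi$ and $\kappa$. Then $u$ would be constant, which was excluded. So $\kappa$ is real, \eqref{eq_equivariant} holds on all of $\Sigma$, and $R(M)=M$. Since $R$ preserves orientation and $M$ is bounded, $R$ is a nontrivial rotation.
\end{proof}

\begin{corollary}
A closed disc with a circular hole in its interior has a shy coupling if and only if the two boundary circles are concentric.
\end{corollary}

\subsection{An example}

We end by showing that question (B) has a negative answer in the plane as well. Let $M$ be the rectangle $[-2,2]\times[-1,1]$ with the two open discs of radius $1/2$ centred at $(\pm1,0)$ removed.

\begin{proposition}
The space $M$ has a Markovian coupling with $|X_t-Y_t|\ge1$ for all $t$, almost surely. It has no rigid shy coupling.
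\end{proposition}

\begin{proof}
Every isometry preserving $M$ fixes its centroid $(0,0)$, which belongs to $M$. The second assertion follows from Proposition \ref{prop_rigid}.

Let $M^+=M\cap\{x_1\ge0\}$. Consider the fold $q(x)=(|x_1|,x_2)$ from $M$ onto $M^+$, and the half turn $\iota(x)=(2,0)-x$, which preserves $M^+$. If $X$ is reflected Brownian motion in $M$, Tanaka's formula shows that $q(X)$ is reflected Brownian motion in $M^+$ with respect to the filtration of $X$. The same is true of $\iota q(X)$.

Choose $x,y\in M$ with $q(y)=\iota q(x)$. For reflected Brownian motions $X$ and $Y$ started at these points, the processes $\iota q(X)$ and $q(Y)$ have the same law. We can therefore realise $X$ and $Y$ so that
$$\iota q(X)=q(Y)=:V$$
and so that they are conditionally independent given the path $V$.

We check that this is a coupling for the filtration $\F^X_t\vee\F^Y_t$. Let $A$ and $B$ be bounded random variables, measurable with respect to $\F^X_t$ and $\F^Y_t$ respectively. Since $V$ is Markov in the filtration of $Y$, the variable $\widetilde B=\E[B\mid V]$ is measurable with respect to $\F^V_t\subset\F^X_t$. Hence
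$$\E[f(X_{t+s})AB]=\E[f(X_{t+s})A\widetilde B]=\E[P_sf(X_t)A\widetilde B]=\E[P_sf(X_t)AB].$$
The argument for $Y$ is symmetric. Finally, $q$ is $1$-Lipschitz, so
$$|X_t-Y_t|\ge|q(X_t)-\iota q(X_t)|=2\,|q(X_t)-(1,0)|\ge1.$$
Proposition \ref{prop_viable} gives a Markovian coupling with the same bound.
\end{proof}

Together with Theorem \ref{thm_main}, this shows that in every dimension $d\ge2$ there is a bounded domain which has a shy coupling and no rigid shy coupling.

\end{document}
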